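# Zeros of holomorphic 1-forms via Nakano vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Zhang proved that a smooth projective threefold with $k$ pointwise independent holomorphic 1-forms has Kodaira dimension at most $3-k$. We give a short proof, valid in every dimension, whose only Hodge-theoretic input is the Kodaira–Akizuki–Nakano vanishing theorem for ample line bundles.

## §1 Introduction

Throughout, $X$ is a smooth complex projective variety of dimension $n\ge 1$, with canonical bundle $K_X=\Omega_X^n$ and Kodaira dimension $\kappa(X)$. We are concerned with how the positivity of $K_X$ forces holomorphic 1-forms to vanish somewhere. Zhang [Z] showed that every such form has a zero when $K_X$ is ample. Luo and Zhang conjectured the following two statements and proved them for $n=3$ [LZ, Theorems 1 and 2].

**Theorem 1.** *If $X$ is of general type, then every $\omega\in H^0(X,\Omega^1_X)$ has a zero.*

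**Theorem 2.** *If $V\subset H^0(X,\Omega_X^1)$ is a $k$-dimensional subspace whose nonzero elements vanish nowhere, then $\kappa(X)\le n-k$.*

The proof in [LZ] uses Mori's classification of extremal contractions of threefolds, vanishing for semismall maps, and a case analysis of the Iitaka and Albanese maps. Hacon and Kovács [HK] proved Theorem 1 when $X$ is minimal or has simple Albanese variety.

Both theorems were proved in all dimensions by Popa and Schnell [PS], using generic vanishing for Hodge modules. Wei [W] simplified their argument within the theory of Hodge modules. The simplest earlier proof we know is Villadsen's [V], which Pietig [P] recently carried over to Kähler manifolds. It rests on Simpson's correspondence in rank one and his structure theorem for cohomology jump loci. These proofs first establish a finer statement about morphisms to abelian varieties, which we neither use nor reprove. Theorem 2 is then deduced from Kawamata's theorem on the Albanese map of a variety of Kodaira dimension zero.

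The purpose of this note is to show that Zhang's argument for ample $K_X$ extends to both theorems after one standard covering construction. For Theorem 1, we pass to a smooth generically finite cover $\pi:Y\to X$ on which $\pi^*K_X$ contains an ample line bundle. If $\omega$ has no zero, its Koszul complex is exact and stays exact when pulled back to $Y$. This pullback maps to the Koszul complex of $\pi^*\omega$. The latter need not be exact, but after twisting its terms satisfy Nakano vanishing. Together these facts force the Jacobian of $\pi$ to vanish identically, which is absurd. For Theorem 2, we run the same argument along a subvariety of dimension $\kappa(X)$. No minimal models, abelian varieties, generic vanishing or Higgs bundles are needed.

Several of the ideas are borrowed. Combining the Koszul complex with Nakano vanishing is due to Zhang [Z]. Hacon and Kovács [HK] compare the exact Koszul complex with a second complex, on the canonical model, that satisfies a vanishing theorem. The map to the Koszul complex of a branched cover is taken from [PS], where it is modelled on work of Viehweg and Zuo [VZ]. Lemma 2.1 is the familiar reduction in the proof of Kawamata–Viehweg vanishing [K2], and such coverings are applied to vanishing theorems of Nakano type in [AMPW]. What appears to be new is the use, in the comparison map, of a line bundle that is ample *on the cover itself*, together with the restriction argument of §3.

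## §2 Proof of Theorem 1

By an *alteration* of $X$ we mean a surjective, generically finite morphism $\pi:Y\to X$ from a smooth projective variety. In characteristic zero such a map is generically étale, so its Jacobian $\pi^*K_X\to K_Y$ is nonzero. We denote the divisor of the Jacobian by $R$.

The first lemma replaces a big line bundle by an ample one. It uses Kawamata's covering lemma ([K1, Theorem 17], [L, Proposition 4.1.12]): *given a simple normal crossing divisor $\sum D_i$ on a smooth projective variety $X'$ and an integer $N\geq1$, there is a finite surjective morphism $\tau:Y\to X'$, with $Y$ a smooth projective variety, such that each $\tau^*D_i$ is $N$ times an integral divisor.*

**Lemma 2.1.** *Let $L$ be a big line bundle on $X$. There are an alteration $\pi:Y\to X$ and an effective integral divisor $E$ on $Y$ such that $(\pi^*L)(-E)$ is ample.*

*Proof.* We use additive notation. By Kodaira's lemma [L, Corollary 2.2.7], there is an effective $\mathbb Q$-divisor $D$ with $L-D$ ample. By Hironaka's theorem [H], there is a composition $\mu:X'\to X$ of blow-ups along smooth centres such that the union of $\mu^{-1}(\operatorname{Supp}D)$ and the exceptional locus is a simple normal crossing divisor.

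As for any such composition, there is an effective exceptional divisor $F$ with $-F$ relatively ample. Hence $\mu^*(L-D)-\varepsilon F$ is ample for a small rational $\varepsilon>0$. Put $D'=\mu^*D+\varepsilon F$. Then $D'$ is effective with simple normal crossing support, and $\mu^*L-D'$ is ample.

The covering lemma gives a finite $\tau:Y\to X'$ for which $E=\tau^*D'$ is integral. With $\pi=\mu\circ\tau$, the divisor $\pi^*L-E=\tau^*(\mu^*L-D')$ is ample because $\tau$ is finite. ∎

We use the vanishing theorem only in its classical form.

**Proposition 2.2** (Kodaira–Akizuki–Nakano; [AN], [L, Theorem 4.2.3]). *If $H$ is an ample line bundle on a smooth complex projective variety $T$, then*
$$H^q(T,\Omega_T^p\otimes H^{-1})=0\qquad\text{for }p+q<\dim T.$$

The next lemma lets us take exactness from one complex and vanishing from another.

**Lemma 2.3.** *Let $A^\bullet\to B^\bullet$ be a morphism of complexes of sheaves on a variety $T$, both concentrated in degrees $0,\dots,r+1$. Assume that $A^\bullet$ is exact and that $H^{r-p}(T,B^p)=0$ for $0\le p\le r$. Then the map $H^0(T,A^{r+1})\to H^0(T,B^{r+1})$ is zero.*

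*Proof.* Let $Q^\bullet=[B^0\to\dots\to B^r]$ be the quotient of $B^\bullet$ by its last term. It has a filtration with quotients $B^p[-p]$ for $0\le p\le r$, so the hypothesis gives $\mathbb H^r(T,Q^\bullet)=0$. By the long exact sequence of hypercohomology, the bottom arrow of the commutative square
$$
\begin{array}{ccc}
H^0(T,A^{r+1})&\longrightarrow&\mathbb H^{r+1}(T,A^\bullet)\\
\downarrow&&\downarrow\\
H^0(T,B^{r+1})&\longrightarrow&\mathbb H^{r+1}(T,B^\bullet)
\end{array}
$$
is injective. The upper right group is zero because $A^\bullet$ is exact. Hence the left arrow is zero. ∎

Both theorems use the same comparison maps. Let $\pi:Y\to X$ be an alteration, let $E$ be an effective divisor on $Y$, and put $H=(\pi^*K_X)(-E)$. Tensoring the pullback of forms $\pi^*\Omega_X^p\to\Omega_Y^p$ with the inclusion $\pi^*K_X^{-1}\to H^{-1}$ gives
$$\varphi_p:\ \pi^*(\Omega_X^p\otimes K_X^{-1})\longrightarrow\Omega_Y^p\otimes H^{-1}.$$
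These maps have two properties.

* **(a)** They carry the wedge product with a holomorphic form on $X$ to the wedge product with its pullback to $Y$.
* **(b)** The source of $\varphi_n$ is $\mathcal O_Y$, and $\varphi_n(1)$ is a nonzero section of $K_Y\otimes H^{-1}$, with divisor $E+R$.

**Theorem 2.4 = Theorem 1.** *If $X$ is of general type, then every $\omega\in H^0(X,\Omega^1_X)$ has a zero.*

*Proof.* By Lemma 2.1, choose $\pi$ and $E$ so that $H=(\pi^*K_X)(-E)$ is ample. Consider the following complexes on $Y$, in degrees $0,\dots,n$:
$$
A^\bullet=\pi^*\big(\Omega_X^\bullet\otimes K_X^{-1},\ \omega\wedge\big),\qquad
B^\bullet=\big(\Omega_Y^\bullet\otimes H^{-1},\ \pi^*\omega\wedge\big).
$$
By (a), the $\varphi_p$ define a morphism $A^\bullet\to B^\bullet$.

Suppose $\omega$ has no zero. Then the Koszul complex $(\Omega_X^\bullet,\omega\wedge)$ is exact. A bounded exact complex of vector bundles is locally split, so $A^\bullet$ is exact too. Proposition 2.2 gives $H^{n-1-p}(Y,B^p)=0$ for $0\le p\le n-1$. Lemma 2.3 with $r=n-1$ now yields $\varphi_n(1)=0$, contradicting (b). ∎

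## §3 Proof of Theorem 2

The bound in Theorem 2 is attained when $X$ is the product of a $k$-dimensional abelian variety with a variety of general type. To prove the bound we make two changes to §2: we shorten the complex, and we restrict it to a subvariety on which $H$ is ample.

Let $\omega_1,\dots,\omega_k$ be holomorphic 1-forms on $X$, where $1\le k\le n$, and put $r=n-k$. Let $P_j$ be the space of homogeneous polynomials of degree $j$ in $t_1,\dots,t_k$. Define $C_X^\bullet$, in degrees $0,\dots,r+1$, to be
$$
P_r\otimes\mathcal O_X\to P_{r-1}\otimes\Omega_X^1\to\dots\to P_0\otimes\Omega_X^r\to\Omega_X^n .
$$
The last map is $\alpha\mapsto\omega_1\wedge\dots\wedge\omega_k\wedge\alpha$, and the others are
$$f\otimes\alpha\longmapsto\sum_{i=1}^k\frac{\partial f}{\partial t_i}\otimes(\omega_i\wedge\alpha).$$
This is a complex because partial derivatives commute and the $\omega_i$ anticommute. For $k=1$ it is isomorphic to the Koszul complex. For pointwise independent forms it is the standard resolution of the determinant of $\Omega^1_X/\langle\omega_1,\dots,\omega_k\rangle$, and we recall why it is exact.

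**Lemma 3.1.** *If $\omega_1,\dots,\omega_k$ are linearly independent at every point, then $C_X^\bullet$ is exact.*

*Proof.* By Nakayama's lemma it suffices to check exactness on the fibre at each $x\in X$. Write $T_x^*X=U\oplus W$, where $U$ has basis $\omega_1(x),\dots,\omega_k(x)$ and $\dim W=r$. In degrees at most $r$, the fibre is the direct sum over $0\le e\le r$ of the complexes
$$
\big[P_e\to P_{e-1}\otimes U\to\dots\to P_0\otimes\Lambda^eU\big]\otimes\Lambda^{r-e}W,
$$
each ending in degree $r$.

Identify $\omega_i(x)$ with $dt_i$. The bracket becomes the part of weight $e$ in the polynomial de Rham complex of $\mathbb C^k$, where $t_i$ and $dt_i$ have weight one. Contraction $\iota$ with the Euler vector field satisfies $d\iota+\iota d=e\cdot\mathrm{id}$ on this part, so it is exact for $e>0$.

The last map of $C_X^\bullet$ kills the summands with $e>0$. It sends the remaining summand $\Lambda^rW$ isomorphically onto $\Lambda^nT_x^*X$. ∎

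Next we construct the subvariety.

**Lemma 3.2.** *Assume $d=\kappa(X)\geq1$. There are an alteration $\pi:Y\to X$, an effective divisor $E$ on $Y$, and a smooth closed subvariety $T\subset Y$ of dimension $d$ such that:*

1. *$T$ is not contained in the support of $E+R$;*
2. *the normal bundle of $T$ in $Y$ is trivial;*
3. *the restriction of $H=(\pi^*K_X)(-E)$ to $T$ is ample.*

*Proof.* By the definition of $\kappa(X)$, for some $m\ge1$ there are sections $s_0,\dots,s_d$ of $K_X^{m}$ whose ratios $s_1/s_0,\dots,s_d/s_0$ are algebraically independent. Complete these ratios to a transcendence basis of $\mathbb C(X)$. This defines a dominant rational map $X\dashrightarrow\mathbb P^d\times\mathbb P^{n-d}$. Resolving it, we obtain a birational morphism $\mu:X'\to X$, with $X'$ smooth and projective, and a generically finite morphism
$$(g,h):X'\to\mathbb P^d\times\mathbb P^{n-d}.$$

Since $g$ is defined by the $\mu^*s_i$, we have $\mu^*K_X^m\cong g^*\mathcal O(1)\otimes\mathcal O(G)$ for an effective divisor $G$. The line bundle $L=\mu^*K_X\otimes h^*\mathcal O(1)$ is therefore big, because
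$$L^m\cong(g,h)^*\mathcal O(1,m)\otimes\mathcal O(G).$$
Lemma 2.1 gives an alteration $\rho:Y\to X'$ and an effective divisor $E$ with $(\rho^*L)(-E)$ ample. Put $\pi=\mu\circ\rho$.

Choose a general point $y\in Y$. Let $T$ be the connected component containing $y$ of the fibre of $h\circ\rho:Y\to\mathbb P^{n-d}$ through $y$. (If $d=n$, then $T=Y$.) Since $y$ is general, it lies outside $E+R$, which gives (1). By generic smoothness, $h\circ\rho$ is smooth along $T$, so $T$ is smooth of dimension $d$ and (2) holds. Finally, $\rho^*h^*\mathcal O(1)$ is trivial on $T$. Hence $H|_T\cong(\rho^*L)(-E)|_T$, which gives (3). ∎

**Theorem 3.3 = Theorem 2.** *If $V\subset H^0(X,\Omega_X^1)$ is a $k$-dimensional subspace whose nonzero elements vanish nowhere, then $\kappa(X)\le n-k$.*

*Proof.* We may assume $k\ge1$. A basis $\omega_1,\dots,\omega_k$ of $V$ is linearly independent at every point, so $r=n-k\geq0$. Suppose that $d=\kappa(X)>r$, and take $\pi,E,T,H$ as in Lemma 3.2. Form $C_X^\bullet$ from the $\omega_i$ and $C_Y^\bullet$ from the $\pi^*\omega_i$. By (a), the maps $\varphi_p$ induce a morphism of complexes on $T$,
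$$
A^\bullet=\pi^*(C_X^\bullet\otimes K_X^{-1})|_T\ \longrightarrow\ B^\bullet=(C_Y^\bullet\otimes H^{-1})|_T .
$$
By Lemma 3.1, $C_X^\bullet$ is exact, hence locally split. So $A^\bullet$ is exact.

By (2), the conormal sequence of $T$ is
$$0\to\mathcal O_T^{\oplus(n-d)}\to\Omega_Y^1|_T\to\Omega_T^1\to0 .$$
Taking exterior powers, we see that for $0\le p\le r$ the bundle $B^p=P_{r-p}\otimes(\Omega_Y^p\otimes H^{-1})|_T$ has a filtration whose quotients are direct sums of bundles $\Omega_T^j\otimes H^{-1}|_T$ with $j\le p$. Now $H|_T$ is ample by (3), and $j+(r-p)\le r<\dim T$. Proposition 2.2 therefore gives
$$H^{r-p}(T,B^p)=0\qquad(0\le p\le r).$$

Lemma 2.3 yields $\varphi_n(1)|_T=0$. By (b), this means that $T$ lies in the support of $E+R$, contradicting (1). ∎
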